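\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\numberwithin{equation}{section}
\newcommand{\topic}[1]{\medskip\refstepcounter{equation}\noindent(\theequation)\ \textit{#1}\ }
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\cHom}{\mathscr{H}\!om}
\newcommand{\cExt}{\mathscr{E}\!xt}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\tX}{\widetilde{X}}
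\newcommand{\tG}{\widetilde{G}}
\newcommand{\tM}{\widetilde{M}}

\title{\textbf{Fano hosts with Morse-Bott singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bondal asked whether the derived category of every smooth projective variety $Y$ embeds in that of a
smooth Fano variety. I prove a weaker statement, valid for every $Y$. The host is allowed ordinary double
singularities along a smooth locus of dimension $\dim Y-1$, and its derived category is replaced by
Kuznetsov's crepant categorical resolution. The host is a terminal Gorenstein Fano hypersurface in a smooth
toric variety of Picard number two. For ample complete intersections in toric or flag varieties with
singularities of this type, the dimension $\dim Y-1$ is the best possible. The question for smooth hosts
is not settled here.
\end{abstract}

\section{Statements}

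A smooth, connected complex projective variety $Y$ is a \emph{Fano visitor} if its bounded derived category
$\Db(Y)$ has a fully faithful exact functor to $\Db(X)$, for some smooth Fano variety $X$, the \emph{host}.
Bondal asked in 2011 whether every $Y$ is a visitor (see \cite{kkll}). The known visitors include
complete intersections \cite{kkll}, curves \cite{na, fok}, certain degeneracy loci \cite{tu}, and $K3$ surfaces
of Picard number one and genus $\not\equiv 3 \pmod 4$ \cite{ar}. By allowing orbifold hosts, Kiem and Lee
\cite{kl} reach weighted complete intersections as well. Each of these constructions needs special equations
or special geometry on $Y$. The one below needs neither, but its hosts are mildly singular.

\topic{Singular hosts.}\label{mb}
Say that a projective variety $X$ has \emph{Morse-Bott singularities of rank $r\ge 3$} if its singular locus
$\Sigma$ is smooth and $X$ is, analytically near each point of $\Sigma$, the product of $\Sigma$ with a
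non-degenerate quadric cone in $r$ variables. The blow-up $\pi:\tX\to X$ of $\Sigma$ is then smooth. Its
exceptional divisor is a smooth quadric bundle $p:D\to\Sigma$, and $K_{\tX}=\pi^*K_X+(r-3)D$. So $X$ is
Gorenstein, and terminal if $r\geq 4$.

Let $r=2c\ge4$, and let $\cS$ be a vector bundle on $D$ whose restriction to each fibre $Q$ of $p$ is a spinor
bundle (\S\ref{spin}). Put
\[
\cD(X)=\bigl\{F\in\Db(\tX)\ :\ F|_Q\in\langle\cO_Q,\cS|_Q\rangle\text{ for every fibre }Q\bigr\},
\]
with derived restrictions. This is an admissible subcategory of $\Db(\tX)$, and it is a \emph{(weakly) crepant
categorical resolution} of $X$ \cite{ku}: the functor $L\pi^*$ embeds the perfect complexes on $X$ in $\cD(X)$,
and is both left and right adjoint to $R\pi_*$. For isolated nodes, it is the resolution studied in
\cite{ks, cat}. If $\Sigma$ is empty, then $\cD(X)=\Db(X)$.

\begin{maintheorem}\label{host}
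For every smooth, connected projective variety $Y$ of dimension $n$, there is a Fano variety $X$ such that
\begin{enumerate}
\item[(i)] $X$ is an ample hypersurface in a smooth projective toric variety of Picard number two;
\item[(ii)] $X$ has Morse-Bott singularities of even rank $\ge4$, along a locus $\Sigma$ which is empty or of
pure dimension $n-1$;
\item[(iii)] $D$ carries a spinor bundle, and $\Db(Y)$ is an admissible subcategory of $\cD(X)$.
\end{enumerate}
\end{maintheorem}

\noindent
The restrictions on the singularities are the point. With no control over them, one could place $Y$ in the
singular locus and find it again in the exceptional divisor. Here $\Sigma$ has smaller dimension than $Y$, and
all discrepant contributions of $D$ have been removed. For hosts of this kind, $\Sigma$ cannot be shrunk further.

\begin{maintheorem}\label{sharp}
Let $n\ge2$, and assume that $h^{n,0}(Y)$ and $h^{n-1,0}(Y)$ are non-zero, as for an abelian variety. Let $X$ be a
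complete intersection of ample divisors in a smooth projective variety $A$ with $h^{i,j}(A)=0$ for $i\neq j$.
Suppose that $X$ is smooth or has Morse-Bott singularities, and that $\Db(Y)$ embeds in $\Db(\tX)$. Then
$\Sigma$ is not empty, and $\dim\Sigma\ge n-1$.
\end{maintheorem}

\topic{Cayley hypersurfaces.}\label{cayley}
Let $Y$ have codimension $c\ge 2$ and normal bundle $N$ in a smooth, connected projective variety $B$. Let $E$ be
a vector bundle of rank $e\ge c$ on $B$. Write $h:\bP\to B$ for the bundle of lines in $E^\vee$, and $L$ for the
tautological line bundle with $h_*L=E$. A section $s$ of $E$ is also a section $W$ of $L$; call $X\subset\bP$
its zero divisor. If $s$ vanishes on $Y$, then $X$ contains the $\bP^{e-1}$-bundle $\Pi=h^{-1}(Y)$, and $W$ has a
normal derivative
\[
W_1\in H^0(\Pi;\,h^*N^\vee\otimes L).
\]
Call such an $s$ \emph{general} if it is transverse to the zero-section over $B\setminus Y$, and $W_1$ is
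transverse to the zero-section over $\Pi$. We do not ask $s$ to cut out $Y$.

\begin{proposition}\label{sing}
For general $s$, the singular locus $\Sigma$ of $X$ is the zero-locus of $W_1$. It is empty or of pure dimension
$n+e-c-1$, and the singularities are Morse-Bott of rank $2c$.
\end{proposition}

Fix an integer $a\ge c$. Embed $\Pi$ in $Y\times X$ by $h$ and the inclusion, and set
\begin{equation}\label{kernel}
\cS=\bigl(L_{a+1}\pi^*\cO_\Pi\bigr)(-D),\qquad
\cK=\tau_{>-a}\,L(\mathrm{Id}_Y\times\pi)^*\cO_\Pi\ \in\ \Db(Y\times\tX).
\end{equation}
Here $L_i\pi^*$ is the $i$th left derived functor, and $\tau$ is the canonical truncation. The truncation is
needed: when $\Sigma$ is not empty, the derived pull-back is unbounded.

\begin{maintheorem}\label{embed}
For general $s$, the sheaf $\cS$ is a spinor bundle on $D$, and the Fourier-Mukai functor $\Phi$ with kernel
$\cK$ embeds $\Db(Y)$ fully faithfully in $\cD(X)$.
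\end{maintheorem}

\noindent
Theorem~\ref{host} will follow by a suitable choice of $B$, $E$ and $s$, with $e=c$.

\begin{remark}[Earlier work]
When $e=c$ and $s$ cuts out $Y$ transversally, $X$ is smooth, $\cK=\cO_\Pi$, and Theorem~\ref{embed} is due to
Orlov \cite[\S2]{or}. The device which makes $X$ Fano, by adding linear equations in new variables, is due to
Kiem, Kim, Lee and Lee \cite{kkll}. Enlarging $Y$ to a reducible complete intersection is the linkage
construction of \cite{ps}. For isolated nodes, Kuznetsov and Shinder \cite{ks} relate objects with a polynomial
$\Ext$ algebra to exceptional objects of the crepant resolution; Proposition~\ref{trunc} below plays the same
role along $\Sigma$. Crepant categorical resolutions of other singular complete intersections, by means of
Landau-Ginzburg models, are constructed in \cite{fk}.
\end{remark}

\begin{example}
Let $Y\subset\bP^3$ be a twisted cubic, and $s$ a general pair of quadrics through it. The zero-locus of $s$ is the
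union of $Y$ with a secant line. The threefold $X\subset\bP^3\times\bP^1$ has bi-degree $(2,1)$. It has two nodes,
over the two points where the line meets $Y$. The surface $\Pi=Y\times\bP^1$ passes through both nodes, and is not
a Cartier divisor there. The sheaf $\cO_\Pi$ thus has self-extensions in infinitely many degrees, and Orlov's
functor is not fully faithful. The kernel $\cK$ corrects this.
\end{example}

\section{Refreshers}
These are the standard facts used in the proofs.

\topic{Tate's resolution.}\label{tate}
Let $W=\sum_{k=1}^c x_k\ell_k$ be a non-zero section of a line bundle $L$ on a connected manifold. The $x_k$ are
functions cutting out a submanifold $\Pi$ transversally, and the $\ell_k$ are sections of $L$. On $X=\{W=0\}$,
form the complex
\[
T=\bigoplus_{0\le i\le c,\ j\in\bZ}\Lambda^i\bC^c\otimes L^{-j},\qquad d=\iota(x)+\ell\wedge,
\]
with the $(i,j)$ summand in homological degree $i+2j$. Contraction with $x$ takes $(i,j)$ to $(i-1,j)$, and
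multiplication by $\ell$ takes it to $(i+1,j-1)$. Locally, $T$ is the $2$-periodic complex of a matrix
factorisation of $W$, so $T$ and its dual are both exact \cite[\S5]{ei}. The cokernels of its differentials are
maximal Cohen-Macaulay sheaves.

The summands with $j<0$ form a subcomplex. The quotient $F$ is a locally free resolution of $\cO_\Pi$ over $X$
(\cite{ta}, \cite[\S7]{ei}). The projection $T\to F$ is an isomorphism in homological degrees $\ge c-1$.

\topic{Spinor bundles.}\label{spin}
Now take the $x_k,\ell_k$ to be the coordinates on $\bP^{2c-1}$, with $c\ge2$, and let $Q$ be the quadric
$\{W=0\}$. Put $m=2^{c-1}$. The two $m\times m$ matrices which alternate in $T$ give maps $\cO(-1)^m\to\cO^m$. Their
cokernels are vector bundles $S,S'$ on $Q$, the \emph{spinor bundles}. On $Q$, we have exact sequences
\begin{equation}\label{spinseq}
0\to S'(-1)\to\cO^m\to S\to0,\qquad 0\to S(-1)\to\cO^m\to S'\to0 .
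\end{equation}
By Kapranov's theorem \cite{ka}, $S$ and $S'$ are mutually orthogonal, and
\[
\cO(3-2c),\ \dots,\ \cO(-1),\ S(-1),\ S'(-1),\ \cO
\]
is a full exceptional collection. One mutation replaces its last two terms with $\cO,S$. We shall need that
\begin{equation}\label{vanish}
H^{>0}\bigl(Q;V(j)\bigr)=0\quad\text{for } j\ge0 \text{ and } V=\cO,\ S,\ S^\vee,\ S^\vee\otimes S .
\end{equation}
For $S$ and $S^\vee$, use the resolutions of $S$ and $S^\vee(1)$ on $\bP^{2c-1}$ by a linear matrix and its
transpose. Then \eqref{spinseq} embeds $\Ext^i(S,S(j))$ in $\Ext^{i+1}(S,S'(j-1))$, for $i,j>0$, and likewise
with the two targets exchanged. Induction reduces us to $j=0$, which is Kapranov's theorem.

\topic{The crepant resolution.}\label{crep}
In the setting of \S\ref{mb}, write $\cO_D(1)=\cO(-D)|_D$. A sequence of vector bundles which is a full
exceptional collection on each fibre of a smooth projective fibration gives a semiorthogonal decomposition of the
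total space \cite{sa}. So, with $\cA=p^*\Db(\Sigma)$ and $\cB=\langle\cA,\cA\otimes\cS\rangle$,
\[
\Db(D)=\bigl\langle\cA(3-2c),\ \dots,\ \cA(-2),\ \cB(-1),\ \cB\bigr\rangle ,
\]
where the $\cA$ terms are absent for $c=2$. By base change, membership in $\cB$ can be tested on the fibres.
Kuznetsov's construction \cite[\S4]{ku}, applied to each component of $\varepsilon:D\hookrightarrow\tX$, turns
this into
\begin{equation}\label{sod}
\Db(\tX)=\bigl\langle\varepsilon_*\cA(3-2c),\ \dots,\ \varepsilon_*\cA(-2),\ \varepsilon_*\cB(-1),\ \cD(X)\bigr\rangle .
\end{equation}
Crepancy holds because the cokernel of $\cO\to\omega_{\tX/X}=\cO((2c-3)D)$ is filtered by the sheaves
$\cO_D(-1),\dots,\cO_D(3-2c)$, all of which lie in the removed components.

\topic{The Bondal-Orlov criterion.}\label{bo}
A Fourier-Mukai functor $\Phi:\Db(Y)\to\Db(Z)$ between smooth projective varieties is fully faithful if, for all
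closed points $y,y'\in Y$,
\[
\mathrm{Hom}(\Phi\cO_y,\Phi\cO_y)=\bC,\qquad
\Ext^i(\Phi\cO_y,\Phi\cO_{y'})=0\ \text{ if } y\ne y' \text{ or } i\notin[0,\dim Y]
\]
\cite[Theorem~1.1]{bo}. Such a functor has both adjoints, so its image is then admissible.

\section{Proof by truncation}
The self-extensions of $\cO_\Pi$ on $X$ are computed by a sum of truncated Koszul complexes. Passing to $\cK$
compares all of these but one with the full Koszul complexes (Proposition~\ref{trunc}). The difference consists of
line bundles with no cohomology along the fibres of $\Pi\to Y$, and this gives full faithfulness.

We use the following local notation. Let $U\subset B$ be a small polydisc centred at $y\in Y$, with coordinates
$t_1,\dots,t_n,x_1,\dots,x_c$, such that $Y_U=Y\cap U$ is $\{x=0\}$. Write $s=\sum x_ks_k$ on $U$. If $\ell_k$ is
the section of $L$ over $h^{-1}(U)$ defined by $s_k$, then
\[
W=\sum_{k=1}^c x_k\ell_k,\qquad W_1=\sum_{k=1}^c dx_k\otimes\ell_k|_\Pi .
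\]
The complexes $T$ and $F$ of \S\ref{tate} are thus defined on all of $X_U=X\cap h^{-1}(U)$.

\begin{proof}[Proof of Proposition~\ref{sing}]
In a local frame of $E$, with fibre coordinates $u_i$, we have $W=\sum u_is^i$. At a singular point of $X$, both
$s$ and $\sum u_i\,ds^i$ vanish. Transversality of $s$ excludes this over $B\setminus Y$. Along $\Pi$, we have
$dW=W_1$, so $\Sigma$ is the zero-locus of $W_1$. It is smooth of codimension $c$ in $\Pi$, by transversality of
$W_1$. The same condition says that, in a trivialisation of $L$ near a point of $\Sigma$, the $2c$ functions
$x_k,\ell_k$ belong to a coordinate system on $\bP$. In these coordinates, $W$ is a quadratic form of rank $2c$.
\end{proof}

\topic{The truncated complexes.}
On $X_U$, let $M$ be the image of $d:F_a\to F_{a-1}$. On its preimage $\tX_U$, let $\tM$ be the image of
$\pi^*F_a\to\pi^*F_{a-1}$; this is $\pi^*M$ modulo torsion. Put
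\[
G=[\,M\to F_{a-1}\to\dots\to F_0\,],\qquad
\tG=[\,\tM\to\pi^*F_{a-1}\to\dots\to\pi^*F_0\,].
\]
Then $G$ is a resolution of $\cO_\Pi$, and $\tG$ represents $\tau_{>-a}L\pi^*\cO_\Pi$. Below, $\cHom^\bullet$
denotes the ordinary, \emph{underived} complex of sheaf homomorphisms, graded cohomologically.

\begin{proposition}\label{naive}
The sheaf $\cS$ of \eqref{kernel} is a spinor bundle on $D$. The sheaf $\tM$ is locally free, and has the same
restriction as $\cS$ to each fibre of $p$ over $U$. Moreover,
\[
R\pi_*R\cHom(\tG,\tG)\ \cong\ \cHom^\bullet(G,G).
\]
\end{proposition}

\begin{proof}
Away from $\Sigma$, the map $\pi$ is an isomorphism and $M$ is locally free. Near a point of $\Sigma$, use
$x_k,\ell_k$ as coordinates. Up to a smooth factor, $X$ is then the cone over $Q$, and $\tX$ is the total space of
$\cO_Q(-1)$. The differential of $\pi^*T$ is $\mu\cdot\tilde d$, where $\mu$ is the equation of $D$ and $\tilde d$ is
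pulled back from the exact complex on $Q$ which splices the sequences \eqref{spinseq}.

Let $S_i$ be the cokernel of $\tilde d$ in homological degree $i$. It is the pull-back of $S$ or of $S'$, according to
the parity of $i$. As $\mu$ is not a zero-divisor, the cycles of $\pi^*T$ in degree $i$ form the sub-bundle
$S_{i+1}(-1)$, and the boundaries are $\mu$ times the cycles. Since $T=F$ in degrees $\ge c-1$, we find
\[
\tM\cong S_a,\qquad L_i\pi^*\cO_\Pi\cong S_{i+1}(-1)|_D\quad(i\ge c).
\]
With $S_{a+2}=S_a$, this proves the first two assertions.

Let $P,P'$ be terms of $G$, and $\widetilde P,\widetilde P'$ the matching terms of $\tG$. Locally on $X$, the
bundle $\cHom(\widetilde P,\widetilde P')$ is a sum of pull-backs of the bundles $V$ in \eqref{vanish}. The
pull-back of $V$ to the total space of $\cO_Q(-1)$ has cohomology $\bigoplus_{j\ge0}H^*(Q;V(j))$, so there are no
higher direct images.

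Next, $X$ is normal and $P'$ is reflexive. The sheaf $\pi_*\widetilde P'$ is torsion-free, contains $P'$, and agrees with
it away from $\Sigma$, which has codimension $2c-1\geq 3$. So $\pi_*\widetilde P'=P'$, and
\[
\pi_*\cHom(\widetilde P,\widetilde P')=\pi_*\cHom(\pi^*P,\widetilde P')=\cHom(P,P').
\]
These identifications respect the differentials, as can be checked away from $\Sigma$. Since $\tG$ is a bounded
complex of vector bundles, the last assertion follows.
\end{proof}

\topic{Koszul complexes.}\label{koszul}
The functions $x_k$ vanish on $\Pi$, so only the $\ell_k$ contribute to the differential of
\[
\cHom^\bullet(T,\cO_\Pi)=\bigoplus_{i,j}\ \Lambda^i(\bC^c)^\vee\otimes L^{j}|_\Pi .
\]
That differential takes $(i,j)$ to $(i-1,j+1)$. The complex therefore splits as $\bigoplus_{w\in\bZ}K_w$, according
to $w=i+j$. Here $K_w$ is the Koszul complex of the $\ell_k$ on $\Pi$, ending with $L^w$ in degree $2w$. These
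sections form a regular sequence, so
\begin{equation}\label{kw}
K_w\simeq L^w|_\Sigma\,[-2w].
\end{equation}
The subcomplex $\cHom^\bullet(F,\cO_\Pi)$ is $\bigoplus_{w\ge0}K_w^+$, where $K_w^+\subset K_w$ consists of the
terms with $j\ge0$. In particular, $K_0^+=\cO_\Pi$.

\begin{proposition}\label{trunc}
The inclusions $K_w^+\subset K_w$, for $w\geq 1$, and the zero map on $K_0^+$ fit in a distinguished triangle
\[
\cHom^\bullet(G,G)\longrightarrow\bigoplus_{w\ge0}K^+_w\longrightarrow\bigoplus_{w\ge1}K_w .
\]
\end{proposition}

\begin{proof}
The terms of $T$ and $F$ are locally free, and $G$ is a bounded resolution of $\cO_\Pi$. We can thus replace
$\cO_\Pi$ by $G$ in $\cHom^\bullet(T,\cO_\Pi)$ and $\cHom^\bullet(F,\cO_\Pi)$, up to quasi-isomorphism.

As the dual of $T$ is exact, $\cExt^1(M,\cO)=0$, and the projection $G\to M[a]$ induces a quasi-isomorphism
$\cHom^\bullet(T,G)\to\cHom^\bullet(T,M[a])$. The first cohomology sheaf of the target is $\cExt^1(M,M)$. By
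\eqref{kw}, this vanishes as well.

Let $M'\subset T_a$ be the image of $T_{a+1}$, and cut $T$ at degree $a$ into the two exact complexes
\[
T'=[\,\cdots\to T_{a+2}\to T_{a+1}\to M'\,],\qquad T''=[\,M\to T_{a-1}\to T_{a-2}\to\cdots].
\]
The projection $T\to F$ maps the first of the short exact sequences
\[
0\to T'\to T\to T''\to0,\qquad 0\to T'\to F\to G\to0
\]
to the second, and is the identity on $T'$. Both stay exact under $\cHom^\bullet(-,G)$, by the two vanishings of
$\cExt^1$ just noted. We obtain a triangle
\[
\cHom^\bullet(G,G)\longrightarrow\cHom^\bullet(F,G)\longrightarrow\cHom^\bullet(T',G),
\]
whose second arrow factors through the second arrow of
\[
\cHom^\bullet(T'',G)\longrightarrow\cHom^\bullet(T,G)\longrightarrow\cHom^\bullet(T',G).
\]

The duals of $T'$ and $T''$ are exact, because that of $T$ is. In the outer terms of the last triangle, we may
therefore replace $G$ by $M[a]$. The complex $\cHom^\bullet(T'',M[a])$ lies in degrees $\le0$. The complex
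$\cHom^\bullet(T',M[a])$ lies in degrees $\ge0$, and has no cohomology in degree $0$, since $T_{a+1}\to M'$ is
surjective. So the last triangle is the truncation triangle, and
\[
\cHom^\bullet(T',G)\simeq\tau_{\ge1}\cHom^\bullet(T,\cO_\Pi).
\]
By \eqref{kw}, this truncation is the projection to $\bigoplus_{w\ge1}K_w$.
\end{proof}

We can now prove Theorem~\ref{embed}. Its first assertion is in Proposition~\ref{naive}; the second takes three steps.

\begin{proof}[Images of points.]
The kernel $\cK$ is supported over $\Pi\subset Y\times X$. So $\Phi\cO_y$ is supported on the compact fibre of $\tX$
over $y\in B$, and objects coming from distinct points are orthogonal. By GAGA, we may compute the remaining
$\Ext$ groups on the analytic neighbourhood $\tX_U$.

The coordinates $t$ define maps $g:X_U\to Y_U$ and $\tilde g=g\circ\pi$, with $g=h$ on $\Pi$. Inside
$Y_U\times X_U$, the subvariety $\Pi$ lies on the graph of $g$. That graph is cut out by a regular sequence, the
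differences of the two sets of $t$ coordinates, and the sequence stays regular on $Y_U\times\tX_U$. Hence
$L(\mathrm{Id}\times\pi)^*\cO_\Pi$ is the direct image of $L\pi^*\cO_\Pi$ along the graph of $\tilde g$.
Truncation commutes with direct image under a closed embedding, so $\cK$ is the direct image of $\tG$. It follows that
\begin{equation}\label{point}
\Phi\cO_y\cong\tG\otimes L\tilde g^*\cO_y ,
\end{equation}
the tensor product of $\tG$ with the Koszul complex of $t_1,\dots,t_n$.
\end{proof}

\begin{proof}[Full faithfulness.]
Propositions~\ref{naive} and~\ref{trunc} give
\[
R\pi_*R\cHom(\tG,\tG)\ \cong\ \cO_\Pi\ \oplus\ \bigoplus_{w\ge1}\,(K_w/K_w^+)[-1].
\]
For $w\geq 1$, the terms of $K_w/K^+_w$ are sums of bundles $L^j|_\Pi$ with $1-c\le w-c\le j\le-1$. Since $c\le e$, these have no
cohomology on the fibres $\bP^{e-1}$ of $\Pi\to Y$. Therefore
\[
R\tilde g_*R\cHom(\tG,\tG)\cong\cO_{Y_U}.
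\]
From \eqref{point} and the projection formula, we get $\RHom(\Phi\cO_y,\Phi\cO_y)\cong\RHom_Y(\cO_y,\cO_y)$.
The criterion of \S\ref{bo} applies.
\end{proof}

\begin{proof}[The image lies in $\cD(X)$.]
By \eqref{point} and Proposition~\ref{naive}, the restriction of $\Phi\cO_y$ to a fibre $Q$ of $p$ is a bounded complex
of sums of $\cO_Q$ and $\cS|_Q$. So $\Phi\cO_y\in\cD(X)$. Let $C$ belong to one of the other components in
\eqref{sod}, and let $\Phi^!$ be the right adjoint of $\Phi$. Then
\[
\RHom(\cO_y,\Phi^!C)=\RHom(\Phi\cO_y,C)=0
\]
for all $y$, whence $\Phi^!C=0$. The whole image of $\Phi$ is thus left orthogonal to those components.
\end{proof}

It remains to choose the equations.

\begin{proof}[Proof of Theorem~\ref{host}]
Embed $Y$ in $\bP^{n+b}$, with $b\ge2$, and choose $d\ge1$ such that the twisted ideal sheaf $\cI_Y(d)$ is globally generated. Take
general forms $f_1,\dots,f_b\in H^0(\cI_Y(d))$. Adjoin $k\ge1$ new homogeneous coordinates $z_1,\dots,z_k$, and set
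\[
B=\bP^{n+b+k},\qquad E=\cO(d)^{b}\oplus\cO(1)^{k},\qquad s=(f_1,\dots,f_b,z_1,\dots,z_k).
\]
Then $e=c=b+k$. The variety $\bP$ is smooth and toric of Picard number two, and $L$ is ample, because $E$ is.

We check that $s$ is general. Its zeros lie in $\bP^{n+b}=\{z=0\}$. By Bertini's theorem, the $f_i$ vanish
transversally on $\bP^{n+b}\setminus Y$; this is the first condition. Let $N_0$ be the normal bundle of $Y$ in
$\bP^{n+b}$, so that $N=N_0\oplus\cO(1)^k$. If $u_i,v_j$ are the fibre coordinates paired with $f_i,z_j$, then
\[
W_1=\Bigl(\ \sum_i u_i\,df_i,\ \ v_1,\dots,v_k\Bigr).
\]
The $v_j$ cut out $Y\times\bP^{b-1}$ transversally in $\Pi$. There, $\sum u_i\,df_i$ is a general member of a space of
sections generating $N_0^\vee(d)\boxtimes\cO(1)$, and so is transverse to the zero-section. This is the second condition.

Finally, let $\xi$ be the class of $L$, and $H$ the hyperplane class of $B$. By adjunction,
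\[
\begin{split}
-K_X&=(e-1)\,\xi+\bigl(n+b+k+1-bd-k\bigr)H\\
&=(e-1)(\xi-H)+\bigl(n+2b+k-bd\bigr)H .
\end{split}
\]
The classes $\xi-H$ and $H$ are nef, and their sum is ample. So $X$ is Fano once $k>bd-2b-n$.
Proposition~\ref{sing} and Theorem~\ref{embed} give (ii) and (iii).
\end{proof}

\section*{Appendix: The size of the singular locus}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The \emph{level} of a Hodge structure is the largest $|i-j|$ for which $h^{i,j}\neq0$. Put $\delta=\dim\Sigma$, or
$\delta=0$ if $\Sigma$ is empty. I claim that $H^k(\tX)$ has level at most $\delta$, unless $k=\dim X$. By Poincar\'e
duality, it suffices to treat $k<\dim X$.

The smooth variety $A\setminus X$ is a union of $\dim A-\dim X$ affine open sets. Its compactly supported cohomology
therefore vanishes in degrees $\le\dim X$. So $H^k(X)\cong H^k(A)$, which has level zero. For the quadric bundle
$p$, we have $R^jp_*\Omega^i_{D/\Sigma}=0$ unless $i=j$. Filtering $\Omega^i_D$ by forms from the base shows that the
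cohomology of $D$ has level at most $\delta$. The claim now follows from the exact sequence of mixed Hodge structures
\[
H^k(X)\longrightarrow H^k(\tX)\oplus H^k(\Sigma)\longrightarrow H^k(D).
\]

A fully faithful functor $\Db(Y)\to\Db(\tX)$ is of Fourier-Mukai type \cite{or2}. It embeds each Hochschild homology
group $\bigoplus_{i-j=l}H^{i,j}(Y)$ in the corresponding group of $\tX$ \cite{ku2}. So $\tX$ has non-zero classes with
$i-j=n$, and also with $i-j=n-1$. Their total degrees have opposite parities, and cannot both equal $\dim X$. The claim
gives $\delta\ge n-1\ge1$.
\end{proof}

\noindent
In particular, a smooth Fano host for an abelian surface, if there is one, is not an ample complete intersection in
any smooth toric or flag variety.

\end{document}
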